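\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cs}{C_{\mathrm{Strat}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Pathwise uniqueness with contact lines]{Pathwise uniqueness for stochastic thin-film equations with moving contact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic thin-film equation; pathwise uniqueness; contact line; porous-medium term; nonlinear conservative noise}
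\subjclass[2020]{60H15, 76A20, 35K65, 35R35, 35A02}

\begin{abstract}
We prove local well-posedness of stochastic thin-film equations with a porous-medium term for initial data with an arbitrary zero set. The mobility exponent $n$ ranges from Navier slip, $n=2$, to no slip, $n=3$. Every nonnegative $H^2$ datum launches a probabilistically strong solution that is pathwise unique in the class $u^{n/4}\in L^4_tW^{1,\infty}_x$ and exists until this norm blows up. If the coefficient $S$ of the porous-medium term is large, the probability of blow-up before a given time is exponentially small in $S$. Without noise, the solution is then global and stays unique while droplets merge. The proof combines an $H^{-1}$ stability estimate with a weighted second-order energy that the porous-medium term dissipates.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is uniqueness for the stochastic thin-film equations
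\begin{equation}\label{eq}
\mathrm{d}u+(u^nu_{xxx})_x\dd t-\big((\Cs u^{n-2}+Su^{\mu})u_x\big)_x\dd t=\sum_{k\in\Z}(\sigma_ku^{n/2})_x\dd\beta_k
\end{equation}
on $\T=\mathbb{R}/\Z$. The term with $\Cs$ is the It\^o--Stratonovich correction, so $S$ measures the second-order diffusion in excess of the Stratonovich equation. For $\mu=n-2$, this is the class of Gr\"un and Klein \cite{GK2,GK3}. For $n=3$, it is the no-slip model with the porous-medium cut-off of Bertozzi and Pugh \cite{BP}, driven by thermal noise. Our aim is well-posedness for films that do not cover the substrate, with no assumption on the number or the position of the contact lines.

Thin-film equations with noise go back to \cite{DMS,GMR}. Martingale solutions were first obtained in \cite{FG}, in the presence of a repulsive interface potential. Without a potential, the Stratonovich equation was solved for $n=2$ in \cite{GG} and for nonlinear noise in \cite{DGGG,Sau}. Very weak solutions for $n\in(2,3)$ and data without full support were found in \cite{DGGS,Sau}. For $\mu=n-2\in(0,1)$ and $S$ above a threshold, Gr\"un and Klein constructed energy-dissipating solutions with compactly supported data \cite{GK2} and proved finite speed of propagation \cite{GK3}. A recent account of the field is given in \cite{GOS}.

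All these solutions are obtained by compactness, which gives no uniqueness. The closest uniqueness result is that of Agresti and Sauerbrey \cite{AS}. They prove well-posedness as long as the film is strictly positive, globally in time if a repulsive potential is present, and they point out that this excludes contact lines. To our knowledge, no well-posedness result for a stochastic thin-film equation with contact lines was available, even for short times.

The question is also delicate without noise. For $S=0$, well-posedness is known near special solutions, see for instance \cite{GKO,GGKO,John}. Uniqueness under hypotheses on the behavior at the touchdown points is studied in \cite{CKT,TC}. For $S>0$, existence and finite speed of propagation are treated in \cite{BP,DGS,Ut}, but we know of no uniqueness theorem for general supports.

Our starting point is the idea of \cite{GK2}. There, the surplus $S$ absorbs the quartic term $\int u^{n-4}u_x^4$ that the noise produces in the balance of $\int u_x^2$. This leaves a dissipation comparable to $\int(u^{n-2}u_{xx}^2+u^{n-4}u_x^4)$, and no positivity of the data is needed. We repeat this one derivative higher and turn a dissipation of that shape into the energy,
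\begin{equation}\label{energy}
\cE[u]:=\int\big(u^{b-2}u_{xx}^2+\kappa\,u^{b-4}u_x^4\big).
\end{equation}
For suitable $b$ and $\kappa$, the porous-medium term dissipates $\cE$ strongly enough to absorb the noise. Its dissipation also controls
\begin{equation}\label{serrin}
\int_0^t\big\|(u^{n/4})_x\big\|_\infty^4\dd s .
\end{equation}
We show that the scale-invariant quantity \eqref{serrin} governs the whole problem. It bounds the growth of $\cE$ under the fourth-order operator, and it bounds the growth of the $H^{-1}$ distance between two solutions.

A formal computation explains why $S>0$ matters. For $n<3$, a moving front of the pure thin-film equation behaves like $x_+^{3/n}$, and then $u^{n/4}$ is not Lipschitz. A porous-medium front behaves like $x_+^{1/\mu}$, and then $u^{n/4}$ is Lipschitz precisely when $\mu\le n/4$. So the second-order term flattens the contact line enough to bring it into the uniqueness class. Our results cover all $\mu<n/4$ with $0\le\mu\le n-2$.

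The main result is Theorem~\ref{thm:main}. It gives a unique maximal solution with a positive lifespan $\tau^*$, a blow-up criterion, and a bound on $\Prob(\tau^*\le T)$ that is exponentially small in $S$. By Corollary~\ref{cor:GK}, for $2<n<8/3$ and $H^2$ data, the solutions constructed in \cite{GK2} coincide with it up to $\tau^*$.

Three questions remain open. We do not prove that $\tau^*=\infty$ almost surely in the presence of noise. We do not prove uniqueness among all weak solutions. For $\mu=n-2$, the range $8/3\le n<3$ is not covered.

Section~\ref{sec:prel} lists the assumptions and defines solutions. Section~\ref{sec:uniq} proves pathwise uniqueness. Section~\ref{sec:exist} estimates $\cE$ and constructs the solution as a limit of strictly positive ones. The appendices contain auxiliary results, the justification of It\^o's formula, and the positivity of the approximating solutions.

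\medskip
\noindent\textbf{Notation:} Integrals without a domain are taken over $\T$ with respect to $x$, and $\|\cdot\|$ is the norm of $L^2(\T)$. For $u\ge0$, $L[u]$ is the Lipschitz constant of $u^{n/4}$. For a process $u$, we set
\[
A_u(t):=t+\int_0^tL[u(s)]^4\dd s .
\]
For $u>0$, we use the variables $\xi_j:=\partial_x^ju/u$, as in \cite{JM}. The \emph{order} of a monomial $\xi_{j_1}\cdots\xi_{j_r}$ is $j_1+\dots+j_r$. Continuous local martingales that start at zero are denoted by $\mathcal M$, and they may change from one formula to another.

\section{Preliminaries}\label{sec:prel}

We study \eqref{eq} under the following assumptions.
\begin{itemize}
\item[(A1)] $2\le n\le3$, $0\le\mu\le n-2$ and $\mu<n/4$. A number $b$ is fixed with
\[
\max\{2,4\mu\}<b<\tfrac{5n}{4}-\mu .
\]
\item[(A2)] The $\beta_k$ are independent Brownian motions on a stochastic basis with a complete, right-continuous filtration. We have $\sigma_k=\lambda_ke_k$, where $e_0=1$ and $e_k=\sqrt2\sin(2\pi kx)$, $e_{-k}=\sqrt2\cos(2\pi kx)$ for $k\geq1$. Moreover, $\lambda_k=\lambda_{-k}\ge0$ and $\Lambda:=\sum_kk^6\lambda_k^2<\infty$.
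\item[(A3)] $S>0$. If $\mu=n-2>0$, then $S\ge S_0\Cs$, where $S_0=S_0(n,b)$ is fixed in the proof of Proposition~\ref{prop:energy}.
\item[(A4)] The datum $u_0\ge0$ is deterministic, $u_0\not\equiv0$, and $u_0^{b/2}\in H^2(\T)$.
\end{itemize}
By (A2), $\sum_k\sigma_k^2$ is constant in $x$ and $\sum_k\sigma_k\sigma_k'=0$. We set
\[
\Cs:=\frac{n^2}{8}\sum_k\sigma_k^2,\qquad \Phi(r):=\frac{\Cs}{n-1}r^{n-1}+\frac{S}{\mu+1}r^{\mu+1},\qquad W:=\sum_k\sigma_k\beta_k .
\]

\begin{remark}
The interval for $b$ is not empty, because $\frac{5n}4-\mu\ge2+\frac n4$ and $5\mu<\frac{5n}4$. Also, $b<4$. The assumptions include $\mu=n-2$ for $2\le n<8/3$. They include the no-slip case $n=3$ for all $0\le\mu<3/4$ and all $S>0$. For Navier slip, $n=2$ and $\mu=0$, every $S>0$ is allowed, in particular the backward It\^o equation $S=\Cs$.
\end{remark}

\begin{remark}\label{rem:data}
We call $(u_0^\delta)_{\delta\in(0,1)}$ an \emph{approximating family} if the $u_0^\delta\in H^2(\T)$ are strictly positive, converge uniformly to $u_0$ as $\delta\to0$, and $(u_0^\delta)^{b/2}$ is bounded in $H^2(\T)$. One example is $(u_0^{b/2}+\delta)^{2/b}$. If $u_0\in H^2(\T)$ is nonnegative, then $u_0+\delta$ is another, by \eqref{b:equiv} below. Hence every nonnegative $u_0\in H^2(\T)\setminus\{0\}$ satisfies (A4). For $n=3$ one may take $b>3$, and then (A4) also admits parabolic caps with a nonzero contact angle.
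\end{remark}

As in \cite{DGG}, we write $u^nu_{xxx}=(J_1)_{xx}-(J_2)_x+J_3$ with
\[
J_1(u):=u^nu_x,\qquad J_2(u):=\tfrac{3n}2u^{n-1}u_x^2,\qquad J_3(u):=\tfrac{n(n-1)}2u^{n-2}u_x^3 .
\]

\begin{definition}\label{def}
Let $\tau$ be a bounded stopping time. A \emph{regular solution} on $[0,\tau]$ with datum $u_0$ is a nonnegative process $u$ with the following properties. The stopped process $u(\cdot\wedge\tau)$ is adapted and continuous with values in $C(\T)$. Almost surely, $A_u(\tau)<\infty$. For all $\phi\in C^\infty(\T)$, almost surely for all $t\le\tau$,
\begin{equation}\label{weak}
\begin{split}
\int(u(t)-u_0)\phi={}&\int_0^t\!\!\int\big(J_1(u)\phi_{xxx}+J_2(u)\phi_{xx}+J_3(u)\phi_x+\Phi(u)\phi_{xx}\big)\dd s\\
&-\sum_k\int_0^t\Big(\int\sigma_ku^{n/2}\phi_x\Big)\dd\beta_k .
\end{split}
\end{equation}
\end{definition}

Since $4/n>1$, a regular solution satisfies $|u_x|\le2L[u]u^{1-n/4}$, so all terms in \eqref{weak} are defined. Taking $\phi=1$ shows that mass is conserved. If $\int u\le M$, then $\min u\le M$, and so
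\begin{equation}\label{sup}
\|u\|_\infty^{n/4}\le M^{n/4}+L[u].
\end{equation}

\section{Pathwise uniqueness}\label{sec:uniq}

Given two functions $u$ and $v$, let $w:=u-v$ and $\bar w:=\int w$. Let $U$ be the primitive of $w-\bar w$ with mean zero, and set
\[
X(u,v):=\|U\|^2+|\bar w| .
\]
We abbreviate $[f]:=f(u)-f(v)$. The result of this section does not need (A3).

\begin{theorem}\label{thm:uniq}
Assume (A1), (A2) and $S\ge0$. Let $u$ and $v$ be regular solutions on $[0,\tau]$ with deterministic data $u_0$ and $v_0$ of mass at most $M$. There is a constant $C$, depending only on $n,\mu,S,\Cs$ and $M$, such that for all $\e>0$
\begin{equation}\label{stab}
\Prob\Big(\sup_{t\le\tau}e^{-C(A_u(t)+A_v(t))}X(u(t),v(t))\ge\e\Big)\le\frac{X(u_0,v_0)}{\e}.
\end{equation}
In particular, if $u_0=v_0$, then $u=v$ on $[0,\tau]$ almost surely.
\end{theorem}

The use of $H^{-1}$ is classical for the porous-medium equation \cite{Vaz}. The new point is the estimate of the fourth-order operator.

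\subsection{The thin-film operator in $H^{-1}$}

\begin{lemma}\label{lem:H-1}
Let $u,v\ge0$ have mass at most $M$, and let $\ell:=2\max\{L[u],L[v]\}$ be finite. Then
\[
-\int[J_1]w_x-\int[J_2](w-\bar w)-\int[J_3]U\le C(n,M)\,(1+\ell^4)\,X(u,v).
\]
\end{lemma}

\begin{proof}
For $\theta\in(0,1)$, set $h:=\theta u+(1-\theta)v$ and $y:=h^{n/4}$. Then $y$ is a weighted $\ell^{4/n}$-norm of the pair $(u^{n/4},v^{n/4})$. By the triangle inequality, $y$ is Lipschitz with constant at most $\ell/2$. Hence $|h_x|\le\ell h^{1-n/4}$, and on $\{h>0\}$
\begin{equation}\label{weights}
h^n=y^4,\quad h^{n-1}|h_x|\le\ell y^3,\quad h^{n-2}h_x^2\le\ell^2y^2,\quad h^{n-3}|h_x|^3\le\ell^3y .
\end{equation}
On $\{h=0\}$ both $u$ and $v$ vanish, and so do their derivatives almost everywhere. Elsewhere we write $[J_i]=\int_0^1\partial_\theta J_i(h)\dd\theta$. By \eqref{weights},
\begin{align*}
|\partial_\theta J_1(h)-y^4w_x|&\le C\ell y^3|w|,\\
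|\partial_\theta J_2(h)|&\le C\big(\ell y^3|w_x|+\ell^2y^2|w|\big),\\
|\partial_\theta J_3(h)|&\le C\big(\ell^2y^2|w_x|+\ell^3y|w|\big).
\end{align*}
Therefore $Q_\theta:=-\int\big(\partial_\theta J_1\,w_x+\partial_\theta J_2\,w+\partial_\theta J_3\,U\big)$ satisfies
\begin{equation}\label{Q}
Q_\theta\le-\tfrac12\|y^2w_x\|^2+C\ell^2\|yw\|^2+C\ell^4\|U\|^2 .
\end{equation}
To estimate the middle term, we insert $w=U_x+\bar w$ and integrate by parts:
\[
\|yw\|^2=-\int(y^2w_x+2yy_xw)U+\bar w\int y^2w .
\]
Young's inequality gives
\[
\|yw\|^2\le2\|y^2w_x\|\,\|U\|+\ell^2\|U\|^2+2|\bar w|\int y^2|w| .
\]
By \eqref{sup}, $\int y^2|w|\le C(1+\ell^2)$. Inserting these bounds into \eqref{Q} and using Young's inequality again, we obtain $Q_\theta\le C(1+\ell^4)X(u,v)$. We integrate this over $\theta$. The remaining term is $\bar w\int[J_2]$, and \eqref{sup} gives
\[
\int|[J_2]|\le C\ell^2\int\big(u^{1+n/2}+v^{1+n/2}\big)\le C(1+\ell^4).\qedhere
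\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniq}}
The number $\bar w$ is constant in time. By Appendix~\ref{app:ito},
\begin{equation}\label{itoU}
\begin{split}
\tfrac12\,\mathrm{d}\|U\|^2={}&\Big(-\int[J_1]w_x-\int[J_2](w-\bar w)-\int[J_3]U\Big)\dd t\\
&+\Big(-\int[\Phi](w-\bar w)+\tfrac12\sum_k\big\|\Pi(\sigma_k[u^{n/2}])\big\|^2\Big)\dd t+\mathrm{d}\mathcal M,
\end{split}
\end{equation}
where $\Pi$ subtracts the mean. The first line is estimated by Lemma~\ref{lem:H-1}. By the Cauchy--Schwarz inequality,
\[
\tfrac12\sum_k\sigma_k^2\,[u^{n/2}]^2=\Cs\Big(\int_v^ur^{n/2-1}\dd r\Big)^2\le\Cs\,w\int_v^ur^{n-2}\dd r\le[\Phi]\,w .
\]
So the drift in the second line is at most $|\bar w|\int|[\Phi]|$. By \eqref{sup} and $\mu+1\le n$, this is at most $C(1+\ell^4)|\bar w|$. Altogether,
\[
\mathrm{d}X\le CX\dd(A_u+A_v)+\mathrm{d}\mathcal M,
\]
and Lemma~\ref{lem:gronwall} yields \eqref{stab}. \qed

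\section{Existence of regular solutions}\label{sec:exist}

Fix an approximating family $(u_0^\delta)$. Let $u^\delta$ be the strictly positive solution with datum $u_0^\delta$ given by Theorem~\ref{thm:AS}, and let $T^\delta$ be its maximal time of existence. Our main result shows that these solutions survive the limit $\delta\to0$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A4). There are a process $u$ and bounded stopping times $0<\tau_1<\tau_2<\dots$ with limit $\tau^*\le\infty$, all with respect to the augmented filtration of $W$, such that the following holds.
\begin{enumerate}
\item For every $K\in\N$, $u$ is a regular solution on $[0,\tau_K]$ with datum $u_0$, and $\sup_{t\le\tau_K}\|u^{b/2}(t)\|_{H^2}<\infty$ almost surely.
\item If $v$ is a regular solution on $[0,\tau]$ with datum $u_0$, then almost surely $\tau<\tau^*$ and $v=u$ on $[0,\tau]$. Moreover,
\[
\int_0^{\tau^*}\big\|(u^{n/4})_x\big\|_\infty^4\dd t=\infty\qquad\text{almost surely on }\{\tau^*<\infty\}.
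\]
\item For every approximating family, every $K$ and every $\e>0$,
\[
\lim_{\delta\to0}\Prob\Big(\tau_K<T^\delta\ \text{ and }\ \sup_{t\le\tau_K}\|u^\delta(t)-u(t)\|_\infty\le\e\Big)=1 .
\]
\item There are $c,S_1>0$, depending only on $n,\mu,b,u_0$ and $(\lambda_k)$, such that for $S\ge S_1$ and all $T>0$
\[
\Prob(\tau^*\le T)\le(1+\Lambda T)\,e^{-cS}.
\]
\item If all $\lambda_k$ vanish and $S\ge S_1$, then $\tau^*=\infty$, and $u(t)\to\int u_0$ uniformly as $t\to\infty$.
\end{enumerate}
\end{theorem}

In the situation of (5), the film becomes strictly positive in finite time. Thus all dry gaps close, and the solution remains unique while this happens. If the noise is constant in space, then $\Lambda=0$, and (4) gives a global solution with probability at least $1-e^{-cS}$.

Since $u$ and $\tau^*$ are functionals of $W$, we may write $u[W]$ and $\tau^*[W]$.

\begin{corollary}\label{cor:GK}
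Let $2<n<8/3$ and $\mu=n-2$, and let $u_0\in H^2(\T)$. Assume (A1)--(A4) and the lower bound on $S$ required in \cite{GK2}. Let $(\hat u,\hat W)$ be any solution on $[0,T]$ produced by the construction of \cite[Theorem~4.1]{GK2}. Then almost surely $\hat u(t)=u[\hat W](t)$ for all $t\le T$ with $t<\tau^*[\hat W]$.
\end{corollary}

Both results are proved in Section~\ref{sec:proof}.

\subsection{Second-order energy estimate}
For $u>0$, we write \eqref{energy} as $\cE=\cE_2+\kappa\cE_1$, with $\cE_2:=\int u^b\xi_2^2$ and $\cE_1:=\int u^b\xi_1^4$. The dissipation terms are
\[
D_\nu:=\int u^{b+\nu}(\xi_3^2+\xi_1^6),\qquad D:=D_\mu,\qquad P:=\int u^{b+n}\xi_4^2 .
\]
For positive $u\in H^4(\T)$, the variational derivative of $\cE$ is
\begin{equation}\label{var}
\begin{split}
\cE'(u)&=2(u^{b-2}u_{xx})_{xx}+(b-2)u^{b-3}u_{xx}^2\\
&\qquad+\kappa\big((b-4)u^{b-5}u_x^4-4(u^{b-4}u_x^3)_x\big)\\
&=u^{b-1}(2\xi_4+q),
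\end{split}
\end{equation}
where $q$ is a linear combination of monomials of order four in $\xi_1,\xi_2,\xi_3$.

\begin{lemma}\label{lem:det}
There are $\kappa\ge1$ and $C$, depending only on $n,\mu,b$, such that every positive $u\in H^4(\T)$ satisfies
\begin{align}
\int\cE'(u)\,(u^\mu u_x)_x&\le-D,\label{d1}\\
\int\cE'(u)\,(u^{n-2}u_x)_x&\le CD_{n-2},\label{d2}\\
-\int\cE'(u)\,(u^nu_{xxx})_x&\le-P+CL[u]^4\,\cE .\label{d3}
\end{align}
\end{lemma}

\begin{proof}
Let $f:=(u^\nu u_x)_x$. Then
\[
f=u^{\nu+1}(\xi_2+\nu\xi_1^2),\qquad f_x=u^{\nu+1}\big(\xi_3+3\nu\xi_1\xi_2+\nu(\nu-1)\xi_1^3\big),
\]
and
\begin{align*}
\int\cE_2'(u)f&=\int u^{b-1}\big(-2(\xi_3+(b-2)\xi_1\xi_2)f_x+(b-2)\xi_2^2f\big),\\
\int\cE_1'(u)f&=\int u^{b-1}\big(4\xi_1^3f_x+(b-4)\xi_1^4f\big).
\end{align*}
Both integrands are $u^{b+\nu}$ times a combination of monomials of order six in $\xi_1,\xi_2,\xi_3$. With $\nu=n-2$, Lemma~\ref{lem:interp} gives \eqref{d2}.

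Now let $\nu=\mu$. In the first integrand, $\xi_3^2$ has the coefficient $-2$. By Lemma~\ref{lem:interp},
\begin{equation}\label{E2}
\int\cE_2'(u)f\le-\int u^{b+\mu}\xi_3^2+C_0\int u^{b+\mu}\xi_1^6 .
\end{equation}
For $\cE_1$ we compute exactly. Set $p:=u^{b/4}$, $r:=4/b$ and $s:=r\mu$. By (A1), $r>1$ and $0\le s<1$. We have $\cE_1=r^4\int p_x^4$, and the variation $f$ of $u$ induces the variation
\[
\dot p=p^sp_{xx}+(s+r-1)p^{s-1}p_x^2
\]
of $p$. Since $\int p^{s-1}p_x^4p_{xx}=\frac{1-s}5\int p^{s-2}p_x^6$, we find
\begin{align*}
r^{-4}\int\cE_1'(u)f&=-12\int p_x^2p_{xx}\dot p\\
&=-12\int p^sp_x^2p_{xx}^2-\tfrac{12}5(s+r-1)(1-s)\int p^{s-2}p_x^6 .
\end{align*}
As $p^{s-2}p_x^6=r^{-6}u^{b+\mu}\xi_1^6$, it follows that $\int\cE_1'(u)f\le-c_0\int u^{b+\mu}\xi_1^6$ for some $c_0>0$. Together with \eqref{E2}, the choice $\kappa:=\max\{1,(C_0+1)/c_0\}$ gives \eqref{d1}.

Finally, by \eqref{var}, the left-hand side of \eqref{d3} equals
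\[
-\int u^{b+n}(2\xi_4+q)(\xi_4+n\xi_1\xi_3).
\]
Lemma~\ref{lem:interp} with $N=4$ bounds this by $-P+C\int u^{b+n}\xi_1^8$. Since $u^n\xi_1^4\le16L[u]^4$, we have
\begin{equation}\label{eight}
\int u^{b+n}\xi_1^8\le16L[u]^4\,\cE ,
\end{equation}
and \eqref{d3} follows.
\end{proof}

From now on $\kappa$ is fixed, and $M$ bounds the masses of the $u_0^\delta$. We write $A^\delta:=A_{u^\delta}$.

\begin{proposition}\label{prop:energy}
Assume (A1)--(A4), and evaluate $\cE$, $D$ and $L$ along $u^\delta$ on $[0,T^\delta)$. Let $\mathcal M$ be the martingale part of $\cE$.
\begin{enumerate}
\item There is a constant $C$ independent of $\delta$ such that
\begin{equation}\label{gron}
\mathrm{d}\cE+\tfrac S2D\dd t\le C(1+\cE)\dd A^\delta+\mathrm{d}\mathcal M .
\end{equation}
\item For every $R>0$ there is a constant $C_R$, independent of $\delta$ and $S$, such that on $\{\cE\le R\}$
\begin{gather}
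\mathrm{d}\cE\le\big(C_R(D+\Lambda)-SD\big)\dd t+\mathrm{d}\mathcal M,\qquad\mathrm{d}\langle\mathcal M\rangle\le C_R(D+\Lambda)\dd t,\label{large}\\
\cE^{3/2}\le C_RD,\qquad L^4\le C_RD^{4/5}.\label{coerc}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
We write $u$ for $u^\delta$. Set $G_k:=(\sigma_ku^{n/2})_x$ and $\rho:=|\xi_1|+|\xi_2|^{1/2}+|\xi_3|^{1/3}$. By Appendix~\ref{app:ito}, the drift of $\cE$ is
\[
\int\cE'(u)\big(-(u^nu_{xxx})_x+S(u^\mu u_x)_x\big)+I,
\]
where
\[
I:=\Cs\int\cE'(u)(u^{n-2}u_x)_x+\tfrac12\sum_k\cE''(u)[G_k,G_k].
\]

\emph{The noise terms.} Let
\[
\cN:=\sum_k\int u^{b-2}\big((G_k)_{xx}^2+\rho^2(G_k)_x^2+\rho^4G_k^2\big).
\]
Differentiating the integrand in \eqref{energy} and using the Cauchy--Schwarz inequality gives
\[
\sum_k|\cE''(u)[G_k,G_k]|\le C\cN,\qquad\mathrm{d}\langle\mathcal M\rangle\le C\,\cE\,\cN\dd t .
\]
For $j\le2$, the Leibniz rule gives
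\[
|\partial_x^jG_k|\le Cu^{n/2}\sum_{i=0}^{j+1}|\partial_x^i\sigma_k|\,\rho^{j+1-i}.
\]
For $i=1,2,3$ we have $\sum_k|\partial_x^i\sigma_k|^2\le C\Lambda$. Hence
\[
\cN\le C\int u^{b+n-2}\big(\Cs\rho^6+\Lambda(1+\rho^4)\big).
\]
If the noise does not vanish, Young's inequality gives $\Lambda\rho^4\le\Cs\rho^6+C_W\Lambda$, where $C_W$ denotes constants that may depend on $(\lambda_k)$. By Lemma~\ref{lem:interp} and \eqref{d2},
\begin{equation}\label{noise}
I+\cN\le C_*\Cs D_{n-2}+C_W\Lambda\int u^{b+n-2},
\end{equation}
and the same bound holds for $I$ and $\cN$ separately. Here $C_*$ depends only on $n,\mu,b$. Lemma~\ref{lem:det} now gives
\begin{equation}\label{master}
\mathrm{d}\cE\le\big(-P-SD+CL^4\cE+I\big)\dd t+\mathrm{d}\mathcal M .
\end{equation}

\emph{Proof of (1).} By \eqref{sup} and \eqref{b:sup}, $1+\|u\|_\infty^{b+n}\le C(1+L^4)(1+\cE)$. So it suffices to show that
\begin{equation}\label{claim}
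I\le\tfrac S2D+P+CL^4\cE+C\big(1+\|u\|_\infty^{b+n}\big).
\end{equation}
We distinguish three cases.

If $\mu=n-2>0$, then $D_{n-2}=D$. We set $S_0:=2C_*$, and \eqref{claim} follows from \eqref{noise} and (A3).

If $\mu<n-2$, Young's inequality gives $C_*\Cs u^{n-2}\le\frac S2u^\mu+C'u^n$. Hence $C_*\Cs D_{n-2}\le\frac S2D+C'D_n$. By Young's inequality, for any $\e>0$,
\[
C'D_n\le\e\int u^{b+n}\big(|\xi_3|^{8/3}+\xi_1^8\big)+C_\e\int u^{b+n}.
\]
For small $\e$, Lemma~\ref{lem:interp} and \eqref{eight} bound the first term by $P+CL^4\cE$. This proves \eqref{claim}.

If $n=2$, then $\mu=0$, and we use the Stratonovich cancellation. Let $F(u,u_x,u_{xx})$ be the integrand in \eqref{energy}, and let $V:=(u_x,u_{xx},u_{xxx})$. For $j\le2$,
\[
|\partial_x^jG_k-\sigma_k\partial_x^{j+1}u|\le C\|\sigma_k\|_{C^3}\,u\,(1+\rho)^j .
\]
Since $\Cs=\frac12\sum_k\sigma_k^2$ in this case,
\[
I\le\Cs\int\big(F'[V_x]+F''[V,V]\big)+C_W\int u^b(1+\rho)^5 .
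\]
The first integrand equals $\partial_x^2\big(F(u,u_x,u_{xx})\big)$, so its integral vanishes. The second term is at most $\frac S2D+C\int u^b$. This proves \eqref{claim} in the last case.

\emph{Proof of (2).} On $\{\cE\le R\}$, $u$ is bounded by \eqref{b:sup}. So \eqref{coerc} follows from \eqref{b:lip} and \eqref{b:ED}. Consequently,
\[
L^4\cE\le C_RD^{4/5}\cE^{3/10}R^{7/10}\le C_RD .
\]
Also, $D_{n-2}\le C_RD$ because $\mu\le n-2$. Now \eqref{large} follows from \eqref{noise} and \eqref{master}.
\end{proof}

By Lemma~\ref{lem:pos}, $A^\delta(t)\to\infty$ as $t\uparrow T^\delta$. Hence the stopping times $\tau_K^\delta:=(A^\delta)^{-1}(K)$ satisfy $\tau_K^\delta\le K$ and $\tau^\delta_K<T^\delta$, and $u^\delta$ is a regular solution on $[0,\tau_K^\delta]$. The initial energies are bounded by \eqref{b:equiv}. So \eqref{gron} and Lemma~\ref{lem:gronwall} give, uniformly in $\delta$,
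\begin{equation}\label{tight}
\Prob(N_K^\delta>R)\le\frac{C(K)}R,\qquad N_K^\delta:=\sup_{t\le\tau_K^\delta}\cE[u^\delta]+\int_0^{\tau_K^\delta}D[u^\delta]\dd t .
\end{equation}

\subsection{Convergence}
Set $z^\delta:=(u^\delta)^{b/2}$ and $y^\delta:=(u^\delta)^{n/4}$. With $\tau:=\tau_K^\delta\wedge\tau_K^{\delta'}$, define
\[
d_K(\delta,\delta'):=\sup_{t\le\tau}\Big(\|z^\delta-z^{\delta'}\|_{C^1}+|A^\delta-A^{\delta'}|\Big)+\Big(\int_0^\tau\|y_x^\delta-y_x^{\delta'}\|_\infty^4\dd t\Big)^{1/4}.
\]

\begin{lemma}\label{lem:cauchy}
For every $K$, $d_K(\delta,\delta')\to0$ in probability as $\delta,\delta'\to0$.
\end{lemma}

\begin{proof}
By \eqref{tight}, it suffices to argue on the event $\{N_K^\delta+N_K^{\delta'}\le R\}$ for fixed $R$. Theorem~\ref{thm:uniq} shows that $\sup_{t\le\tau}X(u^\delta,u^{\delta'})\to0$ in probability.

By \eqref{b:equiv} and \eqref{b:sup}, $z^\delta(t)$ and $z^{\delta'}(t)$ stay in a fixed compact set of nonnegative functions in $C^1(\T)$. On this set, $X(z^{2/b},\tilde z^{2/b})$ is continuous in $(z,\tilde z)$ and vanishes only if $z=\tilde z$. By compactness, $\sup_{t\le\tau}\|z^\delta-z^{\delta'}\|_{C^1}\to0$ in probability on the event.

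Fix $\e>0$, and suppose that $\|z^\delta-z^{\delta'}\|_\infty\le\e$. At each point, either both functions are at most $2\e$, or both are at least $\e$. In the first case we use \eqref{b:lip}. In the second, $y=z^{n/(2b)}$ is a smooth function of $z$. This gives
\[
\|y_x^\delta-y_x^{\delta'}\|_\infty\le C\e^{2\vartheta/b}\big(D[u^\delta]+D[u^{\delta'}]\big)^{1/5}+C(\e,R)\,\|z^\delta-z^{\delta'}\|_{C^1},
\]
with $\vartheta>0$ as in Lemma~\ref{lem:bounds}. The norm of the first term in $L^4(0,\tau)$ is at most $C(K,R)\e^{2\vartheta/b}$. We let $\delta,\delta'\to0$ and then $\e\to0$. This proves the convergence of the last term in $d_K$. By H\"older's inequality, $\sup_{t\le\tau}|A^\delta-A^{\delta'}|$ is at most $CK^{3/4}$ times that term.
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We carry out the construction in the augmented filtration of $W$. The resulting process also solves the equation in any larger filtration for which the $\beta_k$ are Brownian motions. Extracting a limit from stopped approximations is in the spirit of \cite{GZ}.

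\emph{Step 1: the stopping times.} By Lemma~\ref{lem:cauchy} and the Borel--Cantelli lemma, every null sequence has a subsequence $(\delta_j)$ such that almost surely
\begin{equation}\label{sum}
\sum_jd_K(\delta_j,\delta_{j+1})<\infty\qquad\text{for all }K\in\N .
\end{equation}
We write the index $j$ in place of $\delta_j$. Each $A^j$ grows with slope at least one. Therefore $|\tau_K^j-\tau_K^{j+1}|\le d_K(\delta_j,\delta_{j+1})$, and $\tau_K^j$ converges almost surely to a stopping time $\tau_K\le K$.

Let $\tau_0^j:=\tau_0:=0$ and $\Delta_j:=\tau_K^j-\tau_{K-1}^j$. On $\{N_K^j\le R\}$, \eqref{coerc} and H\"older's inequality give
\[
1=A^j(\tau_K^j)-A^j(\tau_{K-1}^j)\le\Delta_j+C_RR^{4/5}\Delta_j^{1/5}.
\]
By \eqref{tight} and Fatou's lemma, $\liminf_jN_K^j<\infty$ almost surely. Hence $\tau_K>\tau_{K-1}$ for all $K\ge1$. In particular, $\tau_1>0$.

\emph{Step 2: proof of (1).} For large $j$ we have $\tau_K<\tau_{K+1}^j$. So \eqref{sum} defines a nonnegative adapted process $u$ on $[0,\tau^*)$ such that, almost surely and for every $K$,
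\[
z^j\to u^{b/2}\ \text{ in }C([0,\tau_K];C^1),\qquad y_x^j\to(u^{n/4})_x\ \text{ in }L^4(0,\tau_K;L^\infty).
\]
Moreover, $A^j\to A_u$ locally uniformly on $[0,\tau^*)$, so that
\begin{equation}\label{AK}
A_u(\tau_K)=K .
\end{equation}
In terms of $y=u^{n/4}$, each $J_i(u)$ is a constant multiple of $y^{4-i+4/n}y_x^i$. Thus the deterministic integrals in \eqref{weak} converge almost surely. The stochastic integrals, stopped at $\tau_K\wedge\tau_{K+1}^j$, converge in probability because $u^j\to u$ uniformly. Hence $u$ is a regular solution on $[0,\tau_K]$. The $H^2$ bound follows from \eqref{b:equiv} and lower semicontinuity, along a subsequence on which $N_{K+1}^j$ is bounded.

\emph{Step 3: proof of (2) and (3).} The blow-up criterion follows from \eqref{AK}. Let $v$ be a regular solution on $[0,\tau]$ with datum $u_0$. By Theorem~\ref{thm:uniq}, $v=u$ on $[0,\tau\wedge\tau_K]$ for all $K$. On $\{\tau\ge\tau^*\}$, \eqref{AK} would give $A_v(\tau)=\infty$. So this event is null, and (2) is proved.

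By (2) and \eqref{AK}, $u$ and the $\tau_K$ depend neither on the approximating family nor on the subsequence. Every null sequence therefore has a subsequence along which the event in (3) eventually holds almost surely. This proves (3).

\emph{Step 4: proof of (4).} Take $u_0^\delta=(u_0^{b/2}+\delta)^{2/b}$ and $R:=3+\sup_\delta\cE[u_0^\delta]$. By \eqref{coerc}, $D\ge1/C_R$ when $1\le\cE\le R$. So there is $\theta\in(0,\frac12]$, independent of $S$, such that
\[
\theta(D+\Lambda)\le D\qquad\text{when }1\le\cE\le R .
\]
Let $a:=\theta S/C_R$. Choose $S_1$ so large that, for $S\ge S_1$, (A3) holds, $S\ge2C_R/\theta$, and $aS\le e^a$. Then $C_R+\frac a2C_R\le\theta S$. By \eqref{large} and It\^o's formula, on $\{\cE\le R\}$ the drift of $e^{a\cE}$ is at most
\[
aSe^{a\cE}\big(\theta(D+\Lambda)-D\big).
\]
This is nonpositive if $\cE\ge1$, and it is at most $aS\Lambda e^a$ otherwise.

Let $\zeta$ be the minimum of $T$, $\tau_K^\delta$, and the first time at which $\cE[u^\delta]=R$. By localization and Fatou's lemma,
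\[
\Ex\,e^{a\cE(\zeta)}\le e^{a(R-3)}+aS\Lambda Te^a .
\]
Since $R\ge3$, Markov's inequality gives
\[
\Prob(\cE(\zeta)=R)\le e^{-3a}+aS\Lambda Te^{-2a}\le(1+\Lambda T)e^{-a}.
\]
As $S\ge2C_R$, \eqref{large} also bounds $\Ex\int_0^\zeta D\dd t$. Then \eqref{coerc} gives $\Ex A^\delta(\zeta)\le C(T)$, uniformly in $\delta$ and $K$. If $\tau_K^\delta\le T$, then $\cE(\zeta)=R$ or $A^\delta(\zeta)=K$. Hence
\[
\Prob(\tau_K^\delta\le T)\le(1+\Lambda T)e^{-a}+\frac{C(T)}K .
\]
On $\{\tau^*\le T\}$ we have $\tau_K<T$, and so $\tau_K^j<T$ for large $j$. Fatou's lemma and the limit $K\to\infty$ give (4) with $c=\theta/C_R$.

\emph{Step 5: proof of (5).} Without noise, \eqref{large} and \eqref{coerc} give
\[
\frac{\mathrm{d}\cE}{\mathrm{d}t}\le-\frac S2D\le-\cE^{3/2}
\]
as long as $\cE\le R$, and hence throughout $[0,T^\delta)$. Thus $\cE[u^\delta(t)]\le4t^{-2}$ and $\int_0^{T^\delta}D\dd t\le2R/S$. By \eqref{coerc}, $A^\delta$ is bounded on bounded time intervals, uniformly in $\delta$. So $\tau^*=\infty$. In the limit, $\|(u^{b/2})_{xx}(t)\|\le C/t$. The oscillation of $u(t)$ therefore tends to zero, and conservation of mass identifies the limit.
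\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GK}]
We use the following facts from \cite[Theorem~3.1 and Section~4]{GK2}. The pair $(\hat u,\hat W)$ is the limit in law in $C([0,T]\times\T)\times C([0,T];L^2)$, along a sequence $\delta\to0$, of martingale solutions $(v^\delta,W^\delta)$ with data $u_0+\delta$. These are continuous and nonnegative, and they solve \eqref{eq} weakly with the fourth-order flux $(v^\delta)^nv^\delta_{xxx}$. Almost surely,
\[
\sup_{t\le T}\|v_x^\delta\|+\int_0^T\!\!\int_{\{v^\delta>0\}}(v^\delta)^n(v_{xxx}^\delta)^2\dd t<\infty .
\]

Let $\zeta_\e$ be the minimum of $T$ and the first time at which $\min v^\delta\le\e$, where $\e<\delta$. On $[0,\zeta_\e]$ we have $v^\delta\in L^\infty H^1\cap L^2H^3$. Since $\|v_x\|_\infty^4\le C\|v_x\|^3\|v_{xxx}\|$, $v^\delta$ is a regular solution there. By Theorem~\ref{thm:uniq}, it agrees on $[0,\zeta_\e\wedge\tau_K^\delta]$ with the solution $u^\delta[W^\delta]$ that starts from $u_0+\delta$. The latter has a positive minimum on $[0,\tau_K^\delta]$. Letting $\e\to0$ and $K\to\infty$ gives $v^\delta=u^\delta[W^\delta]$ on $[0,T]\cap[0,T^\delta)$.

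Fix $t\le T$, and set
\[
\Psi(v,W):=\mathbf 1_{\{t<\tau^*[W]\}}\min\big\{1,\|v(t)-u[W](t)\|_\infty\big\}.
\]
By Remark~\ref{rem:data} and Theorem~\ref{thm:main}(3), $\Ex\Psi(v^\delta,W^\delta)\to0$. All $W^\delta$ have the same law. By Lusin's theorem, for each $\e>0$ there is a compact set $\mathcal K$ of measure at least $1-\e$ under this law such that $\Psi$ is continuous on $C([0,T]\times\T)\times\mathcal K$. Extend this restriction to a continuous function with values in $[0,1]$. Convergence in law then gives $\Ex\Psi(\hat u,\hat W)\le2\e$. Hence $\Psi(\hat u,\hat W)=0$ almost surely, and continuity in $t$ completes the proof.
\end{proof}

\appendix

\section{Auxiliary results}

The approximating solutions are provided by \cite[Theorem~1.6 and Proposition~1.8]{AS}, applied with $p=q=s=2$ and no time weight. The coefficients of \eqref{eq} are smooth on $(0,\infty)$. By (A2), $(\sigma_k)_k\in H^{3,q}(\T;\ell^2)$ for every $q<\infty$, as required there.

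\begin{theorem}[Agresti--Sauerbrey]\label{thm:AS}
Assume (A2), and let $u_0^\delta\in H^2(\T)$ be strictly positive. Then \eqref{eq} has a unique maximal strictly positive solution $u^\delta$, defined up to a stopping time $T^\delta>0$, with paths in
\[
C([0,T^\delta);H^2)\cap L^2_{\mathrm{loc}}([0,T^\delta);H^4).
\]
The event on which $T^\delta<\infty$, $\sup_{t<T^\delta}\|u^\delta(t)\|_{H^2}<\infty$ and $\inf_{[0,T^\delta)\times\T}u^\delta>0$ has probability zero.
\end{theorem}

The next lemma is a weighted Gagliardo--Nirenberg inequality. Like the inequalities of Bernis \cite{Ber}, it rests on integration by parts.

\begin{lemma}\label{lem:interp}
Let $N\in\{3,4\}$, $\gamma\in\mathbb R$ and $\e>0$. Let $\Xi$ be $|\xi_j|^{2N/j}$ for some $j<N$, or a monomial of order $2N$ in $\xi_1,\dots,\xi_N$ other than $\xi_N^2$. Then every positive $u\in H^N(\T)$ satisfies
\[
\int u^\gamma|\Xi|\le\e\int u^\gamma\xi_N^2+C(\e,\gamma)\int u^\gamma\xi_1^{2N}.
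\]
\end{lemma}

\begin{proof}
Let $a_j:=\big(\int u^\gamma|\xi_j|^{2N/j}\big)^{1/(2N)}$. For $2\le j<N$, set $p:=2N/j>2$. Integration by parts gives
\begin{align*}
a_j^{2N}&=-\int\partial_x^{j-1}u\,\big(u^{\gamma-p}|\partial_x^ju|^{p-2}\partial_x^ju\big)_x\\
&\le C\int u^\gamma|\xi_{j-1}|\big(|\xi_j|^{p-2}|\xi_{j+1}|+|\xi_1||\xi_j|^{p-1}\big).
\end{align*}
By H\"older's inequality,
\[
a_j^{2j}\le Ca_{j-1}^{j-1}\big(a_{j+1}^{j+1}+a_1a_j^j\big).
\]
Young's inequality turns this into $a_j\le\e a_{j+1}+C_\e(a_{j-1}+a_1)$ for every $\e>0$. For $N=4$, we insert the estimate for $j=2$, with a much smaller $\e$, into the one for $j=3$. In both cases we obtain $a_j\le\e a_N+C_\e a_1$ for all $j<N$ and all $\e>0$. This covers $\Xi=|\xi_j|^{2N/j}$.

For a monomial, H\"older's inequality gives $\int u^\gamma|\xi_{j_1}\cdots\xi_{j_r}|\le\prod_ia_{j_i}^{j_i}$. At least one index is smaller than $N$, and Young's inequality completes the proof.
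\end{proof}

\begin{lemma}\label{lem:bounds}
Assume (A1), and let $\vartheta:=\frac15\big(\frac{5n}4-\mu-b\big)>0$. For positive $u\in H^2(\T)$ of mass at most $M$,
\begin{gather}
C^{-1}\cE\le\|(u^{b/2})_{xx}\|^2\le C\cE,\qquad\cE\le C\|u\|_\infty^{b-2}\|u_{xx}\|^2,\label{b:equiv}\\
\|u\|_\infty^b\le C(M)(1+\cE).\label{b:sup}
\end{gather}
If in addition $u\in H^3(\T)$, then
\begin{gather}
|(u^{n/4})_x|\le Cu^\vartheta D^{1/5}\quad\text{on }\T,\label{b:lip}\\
\cE\le C\|u\|_\infty^{(b-2\mu)/3}D^{2/3}.\label{b:ED}
\end{gather}
\end{lemma}

\begin{proof}
Every positive $z\in H^2(\T)$ satisfies $\int z^{-2}z_x^4=3\int z^{-1}z_x^2z_{xx}$, and hence
\[
\int z^{-2}z_x^4\le9\|z_{xx}\|^2 .
\]
This is the integration by parts that absorbs the quartic term in \cite{GK2}. With $z=u$ and $b>2$, it gives the last inequality in \eqref{b:equiv}. With $z=u^{b/2}$, it gives the first two, because
\[
z_x=\tfrac b2z\xi_1,\qquad z_{xx}=\tfrac b2z\big(\xi_2+(\tfrac b2-1)\xi_1^2\big).
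\]
Estimate \eqref{b:sup} follows from $\min u\le M$ and $\|(u^{b/4})_x\|_{L^4}^4\le C\cE$.

The function $u^{b+\mu}\xi_1^5$ vanishes at a maximum point of $u$. Its derivative is
\[
u^{b+\mu}\big((b+\mu-5)\xi_1^6+5\xi_1^4\xi_2\big).
\]
Lemma~\ref{lem:interp} therefore gives $u^{b+\mu}|\xi_1|^5\le CD$ everywhere. Since $(u^{n/4})_x=\frac n4u^{n/4}\xi_1$, this is \eqref{b:lip}.

Finally, H\"older's inequality gives
\[
\cE\le C\Big(\int u^{b+\mu}(|\xi_2|^3+\xi_1^6)\Big)^{2/3}\Big(\int u^{b-2\mu}\Big)^{1/3}.
\]
As $b>2\mu$, Lemma~\ref{lem:interp} yields \eqref{b:ED}.
\end{proof}

\begin{lemma}\label{lem:gronwall}
Let $Y\ge0$ be a continuous semimartingale with deterministic $Y_0$. Let $Z$ and $A$ be continuous, adapted and nondecreasing, with $Z_0=A_0=0$. If $\mathrm{d}Y+\mathrm{d}Z\le CY\dd A+\mathrm{d}\mathcal M$, then for all $R>0$
\[
\Prob\Big(\sup_te^{-CA_t}(Y_t+Z_t)\ge R\Big)\le\frac{Y_0}R .
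\]
The same holds on an interval $[0,\tau)$ that is exhausted by stopping times.
\end{lemma}

\begin{proof}
The product rule gives $e^{-CA_t}(Y_t+Z_t)\le Y_0+\int_0^te^{-CA}\dd\mathcal M$. The right-hand side is a nonnegative local martingale, so the maximal inequality for supermartingales applies. The last assertion follows by stopping.
\end{proof}

\section{It\^o's formula}\label{app:ito}

Both applications of It\^o's formula are justified by mollification in $x$, which we denote by a subscript $\e$.

\emph{The $H^{-1}$ norm.} By \eqref{weak}, $U_\e$ is an $L^2$-valued semimartingale with
\[
\mathrm{d}U_\e=-\Pi\big([J_1]_{xx}-[J_2]_x+[J_3]-[\Phi]_x\big)_\e\dd t+\sum_k\Pi\big(\sigma_k[u^{n/2}]\big)_\e\dd\beta_k .
\]
We apply It\^o's formula to $\frac12\|U_\e\|^2$ and integrate by parts. This gives \eqref{itoU} with every factor mollified. Almost surely, $w$, $U$, $[\Phi]$ and $[u^{n/2}]$ are continuous on $[0,\tau]\times\T$. Moreover, $w_x\in L^4(0,\tau;L^\infty)$ and $[J_i]\in L^{4/i}(0,\tau;L^\infty)$. So the time integrals converge by dominated convergence, and the stochastic integrals converge in probability.

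\emph{The energy $\cE$.} Stop $u=u^\delta$ before $T^\delta$, so that it is bounded below and belongs to $C_tH^2\cap L_t^2H^4$. Then the drift in \eqref{eq} lies in $L_t^2L^2$, and $(G_k)_k$ lies in $L_t^2\ell^2(H^2)$. The functional $\cE$ is smooth on the open set of positive functions in $H^2(\T)$. Hence It\^o's formula in Hilbert spaces applies to $\cE[u_\e]$, and $u_\e\to u$ in $C_tH^2\cap L_t^2H^4$.

By \eqref{var}, $\cE'(u)$ is a sum of smooth functions of $(u,u_x)$, each multiplied by one of $1$, $u_{xx}$, $u_{xx}^2$, $u_{xxx}$, $u_{xxxx}$. It follows that $\cE'(u_\e)\to\cE'(u)$ in $L_t^2L^2$, so the drift converges. The It\^o term and the stochastic integral converge because the first two Fr\'echet derivatives of $\cE$ are continuous on $H^2$. The same argument applies to $\int u^{-2}$.

\section{Positivity properties}

We show that $u^\delta$ can neither touch down nor lose regularity while $A^\delta$ is finite. Deducing positivity from a bound on $\int u^{-2}$ goes back to Bernis and Friedman \cite{BF}.

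\begin{lemma}\label{lem:pos}
Under (A1)--(A4), $A^\delta(t)\to\infty$ as $t\uparrow T^\delta$ almost surely.
\end{lemma}

\begin{proof}
Write $u=u^\delta$ and $H:=\int u^{-2}$. The fourth-order operator contributes
\[
6\int u^{n-4}u_xu_{xxx}=-6\int u^{n-4}u_{xx}^2+6(4-n)\int u^{n-5}u_x^2u_{xx}
\]
to the drift of $H$. By Young's inequality, this is at most $C\int u^{n-6}u_x^4\le CL^4H$. The second-order terms contribute at most $-6\Cs\int u^{n-6}u_x^2$. Since $\sum_k\sigma_k\sigma_k'=0$, the It\^o term equals
\[
3\sum_k\int u^{-4}G_k^2=6\Cs\int u^{n-6}u_x^2+3\sum_k\int(\sigma_k')^2u^{n-4}.
\]
The terms with $\Cs$ cancel. As $n\ge2$, \eqref{sup} gives
\[
\int u^{n-4}\le\|u\|_\infty^{n-2}H\le C(1+L^4)H .
\]
Hence $\mathrm{d}H\le CH\dd A^\delta+\mathrm{d}\mathcal M$.

Consider the event on which $A^\delta$ is bounded on $[0,T^\delta)$. There $T^\delta<\infty$. By \eqref{gron} and Lemma~\ref{lem:gronwall}, both $\cE$ and $H$ are almost surely bounded on $[0,T^\delta)$ on this event. By Lemma~\ref{lem:bounds}, $u^{b/2}$ is then bounded in $H^2(\T)$, and so it is uniformly Lipschitz. If $x_0$ is a minimum point of $u(t)$, it follows that
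\[
u(t,x)\le\min u(t)+C|x-x_0|^{2/b}.
\]
Since $4/b>1$, the bound on $H$ keeps $\min u(t)$ away from zero, uniformly for $t<T^\delta$. Thus $u$ itself is bounded in $H^2(\T)$. By Theorem~\ref{thm:AS}, the event has probability zero.
\end{proof}

\end{document}
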